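\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\vac{{\bf 1}}
\def\pr{{\rm pr}}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{{\hfill $\diamondsuit$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
}

\title{Stable equations of the hyperelliptic locus
and lattice vectors of norm at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two non-isometric even unimodular lattices can have equal
theta series on every hyperelliptic curve of every genus.
We prove that vectors of norm $2$ and $4$ are the only
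source of such coincidences: the sublattices orthogonal to
these vectors must be isometric, and the coincidence comes
from an identity between the remaining parts.

In particular, a lattice of minimum at least $6$ is determined
by its theta series on hyperelliptic curves and occurs in
no stable equation of the hyperelliptic locus. In large rank
this covers all but a vanishing fraction of the mass. The
bound $6$ is sharp. It follows that the stable equations
announced in the literature for extremal lattices of rank $48$
do not hold.

The proof uses a vertex algebra that records exactly the
values of a theta series on hyperelliptic curves.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Lambda$ be a positive definite even unimodular lattice of
rank $n$. The {\em norm} of a vector $v$ is $(v,v)$, and the
{\em minimum} of $\Lambda$ is the least norm of a nonzero vector.
For $\tau$ in the Siegel half-space of genus $g$, put
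$$
\theta_\Lambda(\tau) = \sum_{v \in \Lambda^g} e(v,\tau),
\qquad
e(v,\tau) = \exp \Bigl( \pi i \sum_{j,k=1}^g \tau_{jk}\,(v_j,v_k) \Bigr).
$$
We write $\Lambda \sim \Lambda'$ if
$\theta_\Lambda(\tau) = \theta_{\Lambda'}(\tau)$ for every period
matrix $\tau$ of every hyperelliptic curve of genus $g \geq 1$.
(Elliptic curves count as hyperelliptic.) Our subject is
the relation $\sim$.

By Freitag~\cite{Freitag}, the series $\theta_\Lambda$ form a basis
of the ring of {\em stable} Siegel modular forms. Codogni and
Shepherd-Barron~\cite{CSB,SB} studied stable forms on the
Jacobian and trigonal loci and concluded that none of them,
except $0$, vanishes there in all genera; we do not use these
results. The hyperelliptic locus does have stable equations.
Poor~\cite{Poor} proved that $E_8^2 \sim D_{16}^+$.
Codogni~\cite{Codogni} showed that the ideal of stable equations
is generated by the differences $\theta_\Lambda - \theta_{\Lambda'}$
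with $\Lambda \sim \Lambda'$, and listed such pairs in ranks
$24$, $32$ and $48$.

Finding the stable equations therefore amounts to describing
$\sim$. These works give sufficient conditions for equivalence.
They leave open how much of a lattice the hyperelliptic curves
determine, even for a typical lattice. We prove the following.

\begin{theorem} \label{Thm:min6}
Suppose that a linear combination $\sum c_\Lambda \theta_\Lambda$,
taken over the isometry classes of even unimodular lattices of
rank $n$, vanishes on the hyperelliptic locus of every genus.
Then $c_\Lambda = 0$ for every $\Lambda$ of minimum at least $6$.
In particular, for such a lattice, $\Lambda \sim \Lambda'$
implies $\Lambda \cong \Lambda'$.
\end{theorem}

The lattices of smaller minimum make up a fraction at most
$(4\pi)^{n/2}/(n/2-1)!$ of the total mass
(Remark~\ref{Rem:mass}). To include them, we split a lattice
into two parts.

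\begin{notation} \label{Not:parts}
Let $U \subset \Lambda \otimes \R$ be the span of the vectors
of norm $2$ or $4$. We call $L = \Lambda \cap U$ the {\em short part}
and $K = \Lambda \cap U^\perp$ the {\em long part} of $\Lambda$.
Let $\pr$ be the orthogonal projection onto $U^\perp$. Since
$\Lambda$ is unimodular, $\pr(\Lambda)$ is the dual lattice $K^*$.
For $y \in (K^*)^g$ put
$$
\theta_{\Lambda,y}(\tau) =
\sum_{v \in \Lambda^g, \; \pr(v) = y} e(v-y, \tau).
$$
This is the theta series of a coset of $L^g$ in $(L^*)^g$.
Objects attached to a second lattice $\Lambda'$ carry a prime.
\end{notation}

\begin{theorem} \label{Thm:parts}
We have $\Lambda \sim \Lambda'$ if and only if there is
an isometry $\varphi: K \to K'$ of the long parts such that
$$
\theta_{\Lambda,y}(\tau) = \theta_{\Lambda',\varphi(y)}(\tau)
$$
for all $g \geq 1$, all $y \in (K^*)^g$ and all hyperelliptic
period matrices $\tau$ of genus~$g$.
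\end{theorem}

The displayed identity involves only $L$, $L'$ and an
isomorphism between their discriminant groups. Thus every
equivalent pair is obtained by gluing one and the same lattice
to two equivalent short parts. We do not list the equivalent
pairs of short parts.

\paragraph{SECTION~\ref{Sec:W}}
introduces explicit vectors $B_0, B_1, B_2, \dots$ in the
vertex algebra of the lattice $\sqrt2\,\Lambda$. Their correlators
carry the same information as the values of $\theta_\Lambda$ on
hyperelliptic curves. Let $W_\Lambda$ be the vertex subalgebra
that they generate.

\begin{theorem} \label{Thm:W}
We have $\Lambda \sim \Lambda'$ if and only if there is an
isomorphism of vertex algebras $W_\Lambda \to W_{\Lambda'}$
taking $B_a$ to $B'_a$ for every $a$.
\end{theorem}

Carpi and Codogni~\cite[Section~11]{CC} noted that a vertex algebra
interpretation of the hyperelliptic phenomenon was lacking.
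Theorem~\ref{Thm:W} provides one. The idea of encoding
partition functions in a subalgebra appears, for arbitrary
curves, in~\cite{GV,CC}.

\paragraph{SECTION~\ref{Sec:long}}
proves Theorems~\ref{Thm:min6} and~\ref{Thm:parts}.
The vectors $B_1$ and $B_2$ involve only lattice vectors of norm
at most $4$. From them we build all the quadratic orthogonal
invariants of the free bosons along $U^\perp$. Inserted into a
correlator, these invariants measure the scalar products of
the projections of lattice vectors to $U^\perp$. For minimum
at least $6$ the argument also bounds the genus.

\begin{theorem} \label{Thm:genus}
There is an absolute constant $C$ such that the theta series
of the even unimodular lattices of rank $n$ and minimum at
least $6$ are linearly independent on the hyperelliptic locus
of every genus $g \geq C n^8$.
\end{theorem}

\paragraph{SECTION~\ref{Sec:ranks}}
compares ranks $32$ and $48$. The rank $32$ examples
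of~\cite{Codogni} have minimum $4$, so $6$ cannot be lowered
in Theorem~\ref{Thm:min6}. The rank $48$ examples are extremal
lattices, of minimum $6$, and {\em Theorem~\ref{Thm:min6}
contradicts that case of}~\cite{Codogni}. We verify the first case
and exhibit the term that obstructs the second.

\paragraph{List of notations.}
The letters below keep their meaning in all sections.

\bigskip

\noindent
\begin{tabular}{lp{27em}}
$n$, $g$ & The rank of $\Lambda$ and the genus of a curve.\\
$L$, $K$ & The short and the long part of $\Lambda$.\\
$U$ & The span of the vectors of norm $2$ or $4$.\\
$P$ & The orthogonal complement of the roots (the vectors of norm $2$).\\
$V$ & The vertex algebra of $\sqrt2\,\Lambda$.\\
$\eta_\nu$ & The vectors of an orthonormal basis.\\
$\omega_N$ & The conformal vector of the bosons along a subspace $N$.\\
$z_j$, $q_j$ & The position and the sewing parameter of the $j$th neck.
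\end{tabular}

\section{A vertex algebra for hyperelliptic curves}
\label{Sec:W}

\subsection{Correlators}

We recall what we need about lattice vertex algebras;
see~\cite{Kac,FHL}. The space $V$ is spanned by the vectors
$F e^p$, where $p \in \sqrt2\,\Lambda$ is the {\em momentum} and
$F$ is a polynomial in the operators $\eta_\nu(-m)$,
$1 \leq \nu \leq n$, $m \geq 1$. The vector $e^p$ has weight
$(p,p)/2$, the operator $\eta_\nu(-m)$ adds $m$ to the weight,
and $\vac = e^0$. For $h,h' \in \Lambda \otimes \R$ we have
$$
[h(l), h'(m)] = l \, (h,h') \, \delta_{l+m,0},
\qquad h(0)\, e^p = (h,p) \, e^p.
$$
All scalar products in $\sqrt2\,\Lambda$ are even, so no sign
cocycle is needed:
\begin{equation} \label{Eq:exp}
Y(e^p,z) \, e^{p'} = z^{(p,p')}
\exp \Bigl( \sum_{m \geq 1} \frac{z^m}{m} \, p(-m) \Bigr) e^{p+p'}.
\end{equation}
We write $Y(u,z) = \sum u_{(m)} z^{-m-1}$ and
$\partial u = u_{(-2)} \vac$. For a subspace
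$N \subset \Lambda \otimes \R$ we put
$\omega_N = \frac12 \sum \eta_\nu(-1)^2 \vac$, the sum running
over an orthonormal basis of $N$. For the whole space we simply
write $\omega$.

The {\em correlator} $\la u_0(z_0) \dots u_g(z_g) \ra$ is the
rational function whose expansion is the coefficient of $\vac$ in
$Y(u_0,z_0) \dots Y(u_g,z_g) \vac$. It satisfies
\begin{equation} \label{Eq:res}
\la (u_{(m)} w)(z) \, \dots \ra =
\mathop{\rm Res}_{x=z} \; (x-z)^m \, \la u(x) \, w(z) \, \dots \ra .
\end{equation}

Correlators are computed by Wick's formula. For $j \neq k$, let
$M_{jl,km}$ be the coefficient of $s^{l-1} t^{m-1}$ in
$(z_j + s - z_k - t)^{-2}$, and put $M_{jl,jm} = 0$. The matrix
$M$ is symmetric. For $p \in \C^{g+1}$, let $\ell_{jl}(p)$ be the
coefficient of $s^{l-1}$ in $\sum_{k \neq j} p_k/(z_j+s-z_k)$.
Let $u_j = F_j e^{p_j}$, and regard $F_j$ as a polynomial in the
variables $x_{jl\nu} = \eta_\nu(-l)$. The correlator vanishes
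unless $\sum p_j = 0$, in which case it equals
\begin{equation} \label{Eq:Wick}
\prod_{j<k} (z_j - z_k)^{(p_j,p_k)} \cdot
\exp \Bigl( \frac12 \sum M_{jl,km}
\frac{\partial^2}{\partial x_{jl\nu} \, \partial x_{km\nu}} \Bigr)
\prod_j F_j ,
\end{equation}
evaluated at
$x_{jl\nu} = \ell_{jl}\bigl( (p_0,\eta_\nu), \dots, (p_g,\eta_\nu) \bigr)$.

\begin{proposition} \label{Prop:cluster}
Divide the insertions of a correlator into two groups, and
translate the points of the second group by $t$. As $t \to \infty$,
the correlator tends to the product of the correlators of the
two groups.
\end{proposition}

\paragraph{Proof.}
We may assume that the groups have total momenta $p$ and $-p$,
since otherwise both sides vanish. The contributions to $M$ and
$\ell$ that link the two groups tend to $0$. The factors
$(z_j-z_k)^{(p_j,p_k)}$ that link them have a product asymptotic
to $t^{-(p,p)}$. \qed

\subsection{Two spheres joined by necks}

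\begin{definition}
For $v \in \Lambda$ put
$$
b_v(q) = q^{(v,v)/2} \exp \Bigl( \sum_{m \geq 1} \frac{q^m}{2m}
\sum_{\nu=1}^n \eta_\nu(-m)^2 \Bigr) \, e^{\sqrt2\, v}.
$$
The vectors $B_a$, of weight $2a$, are defined by
$$
B(q) = \sum_{v \in \Lambda} b_v(q) = \sum_{a \geq 0} B_a \, q^a .
$$
\end{definition}

Thus $B_0 = \vac$ and, with $\sigma_m = \sum_\nu \eta_\nu(-m)^2$,
\begin{align}
B_1 &= \omega + \sum_{(\alpha,\alpha)=2} e^{\sqrt2\,\alpha},
\label{Eq:B1} \\
B_2 &= \Bigl( \frac{\sigma_2}4 + \frac{\sigma_1^2}8 \Bigr) \vac
+ \sum_{(\alpha,\alpha)=2} \frac{\sigma_1}2 \, e^{\sqrt2\,\alpha}
+ \sum_{(v,v)=4} e^{\sqrt2\, v}.
\label{Eq:B2}
\end{align}

Let $g \geq 1$. Choose distinct points $z_0, \dots, z_g \in \C$
and small nonzero numbers $q_0, \dots, q_g$. Take two copies of
the Riemann sphere, with coordinates $x$ and $x'$. Remove from each
the discs of radius $|q_j|^{1/2}$ around the $z_j$, and sew the
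boundaries by
$$
(x-z_j)(x'-z_j) = q_j.
$$
The result is a curve $C(z,q)$ of genus $g$. Exchanging the two
spheres is an involution with the $2g+2$ fixed points
$x = z_j \pm \sqrt{q_j}$, so the curve is hyperelliptic.

These curves fill an open subset of the moduli space of
hyperelliptic curves. For $g \geq 2$ they form the fixed locus,
of dimension $2g-1$, of the involution in the usual plumbing chart
around the stable curve $C(z,0)$. For $g=1$ it is enough to
note that they degenerate as $q \to 0$.

The next formula is a form of the description of hyperelliptic
curves by twist fields~\cite{Zam,DFMS}. Its analogue for
Schottky sewing is in~\cite{TW}. We prove it directly, since
the normalization matters.

\begin{proposition} \label{Prop:sewing}
There are a period matrix $\tau$ of $C(z,q)$ and a convergent
power series $D(z,q) = 1 + O(q)$, both independent of $\Lambda$,
such that
$$
\la b_{v_0}(q_0)(z_0) \dots b_{v_g}(q_g)(z_g) \ra
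= D^n \, e\bigl( (v_1, \dots, v_g), \tau \bigr)
$$
whenever $v_0 + \dots + v_g = 0$. If the $z_j$ are real and the
$q_j$ positive, then $e(v,\tau) > 0$.
\end{proposition}

\paragraph{Proof.}
Let $\Delta$ be the diagonal matrix with entries
$\Delta_{jm,jm} = q_j^m/m$. In each coordinate direction $\nu$,
formula~(\ref{Eq:Wick}) is the Gaussian expression
$$
e^{\frac12 \partial^t M \partial} \, e^{\frac12 x^t \Delta x}
\Big|_{x = \ell(p)} = D \, e^{R(p)},
$$
where
$$
D = \det (1 - M\Delta)^{-1/2}, \qquad
R(p) = \frac12 \, \ell(p)^t \Delta (1-M\Delta)^{-1} \ell(p).
$$
For a constant $c$ depending on $z$ we have
$|M_{jl,km}| \leq c^{l+m}$ and $\ell_{jl}(p) = O(c^l)$. Hence these
series converge for small $q$, and the vector
$a = (1-M\Delta)^{-1} \ell(p)$ satisfies $a_{jl} = O(c^l)$.
Consider the quadratic form
$$
{\cal E}(p) = \sum_{j<k} p_j p_k \log (z_j - z_k)
+ \frac14 \sum_j p_j^2 \log q_j + R(p).
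$$
The left-hand side of the proposition equals
$D^n \exp \sum_\nu {\cal E}(p^\nu)$, where
$p^\nu_j = \sqrt2\,(v_j, \eta_\nu)$. It remains to identify ${\cal E}$
on the hyperplane $\sum p_j = 0$.

For $p$ in this hyperplane, put
$$
\rho(x) = \sum_j \frac{p_j}{x-z_j}
+ \sum_{j,m} \frac{q_j^m a_{jm}}{(x-z_j)^{m+1}} .
$$
The form $\rho \, dx$ is regular at infinity. The equation
$a = \ell + M \Delta a$ says that, in the coordinate $u = x-z_j$,
$$
\rho \, dx = \Bigl( p_j + \sum_{m \geq 1} a_{jm}
(u^m + q_j^m u^{-m}) \Bigr) \frac{du}{u}.
$$
This expression changes sign under $u \mapsto q_j/u$. Therefore
$\rho(x)\,dx$ and $-\rho(x')\,dx'$ glue to a holomorphic
differential on $C(z,q)$.

As $A$-cycles take the circles around $z_1, \dots, z_g$. The
$A$-periods are $2\pi i\, p_j$. Up to adding $A$-cycles, the $j$th
$B$-cycle goes from $z_0 + \sqrt{q_0}$ to $z_j + \sqrt{q_j}$
on the first sphere and returns along the same path on the second.
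Let $\Psi$ be the primitive of $\rho$ obtained by integrating
term by term. The terms $a_{jm}(u^m - q_j^m u^{-m})/m$ vanish at
$u = \sqrt{q_j}$, so
$$
\Psi(z_j + \sqrt{q_j}) = \frac{p_j}2 \log q_j
+ \sum_{k \neq j} \Bigl( p_k \log (z_j - z_k)
- \sum_m \frac{q_k^m a_{km}}{m (z_j-z_k)^m} \Bigr).
$$
Since $\partial R/\partial p_j = (\partial \ell/\partial p_j)^t \Delta a$,
this equals $\partial {\cal E}/\partial p_j$, up to the branches
of the logarithms. The ambiguity is $\pi i$ times an integral
linear form in $p$. With the same ambiguity, half of the $j$th
$B$-period is
$$
\pi i \sum_{k=1}^g \tau_{jk} p_k =
\frac{\partial {\cal E}}{\partial p_j}
- \frac{\partial {\cal E}}{\partial p_0}.
$$
Thus on the hyperplane
${\cal E} = \frac{\pi i}2 \sum_{j,k \geq 1} (\tau_{jk} + n_{jk}) p_j p_k$,
with a symmetric integral matrix $(n_{jk})$. The sum
$\sum n_{jk} (v_j,v_k)$ is even, which proves the formula.

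For real $z$ and positive $q$ the form $R$ is real, and the
differences $z_j-z_k$ occur to even powers. This gives the
last assertion. \qed

\bigskip

The proof also gives
$|e(v,\tau)| \leq \prod_{j=0}^g (c' |q_j|)^{(v_j,v_j)/2}$, with $c'$
depending only on $z$. We may therefore sum over any set of
tuples $v$, either as functions of $q$ or as power series.
In particular,
\begin{equation} \label{Eq:theta}
\la B(q_0)(z_0) \dots B(q_g)(z_g) \ra = D^n \, \theta_\Lambda(\tau).
\end{equation}

\begin{corollary} \label{Cor:equiv}
We have $\Lambda \sim \Lambda'$ if and only if the ranks are
equal and all correlators of the vectors $B_a$ agree with those
of the vectors $B'_a$. Equivalent lattices have equally many roots.
\end{corollary}

\paragraph{Proof.}
The theta series of genus $1$ determines the rank and the number
of roots. For equal ranks, $\theta_\Lambda - \theta_{\Lambda'}$ is
a modular form. The hyperelliptic moduli space is irreducible, so
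this form vanishes on it if and only if it vanishes on the curves
$C(z,q)$. Now apply~(\ref{Eq:theta}). The one-point correlator of
$B(q)$ is always~$1$. \qed

\subsection{Matched vectors and the proof of Theorem~\ref{Thm:W}}

Fix two lattices $\Lambda$ and $\Lambda'$.

\begin{definition}
An {\em expression} is a linear combination of iterated products
of the symbols $B_a$. Vectors $w \in V$ and $w' \in V'$ are
{\em matched} if they are the values of the same expression.
When $w'$ is defined for $\Lambda'$ in the same way as $w$ for
$\Lambda$, we simply say that $w$ is matched.
\end{definition}

Products and linear combinations of matched vectors are matched.
If $\Lambda \sim \Lambda'$, then matched vectors have equal
correlators, by Corollary~\ref{Cor:equiv} and~(\ref{Eq:res}).

We will often use the following {\em interpolation rule}.
Let $(u,u')$ and $(w,w')$ be matched pairs. Suppose that $w$ and $w'$
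are finite sums of eigenvectors of $u_{(m)}$ and $u'_{(m)}$,
respectively. Then their components with any given eigenvalue are
matched. Indeed, a single Lagrange polynomial in the operator
extracts both components.

\begin{proposition} \label{Prop:roots}
The vectors $\omega$ and $\omega_P$ are matched.
\end{proposition}

\paragraph{Proof.}
We use the conformal vectors of Dong, Li, Mason and
Norton~\cite{DLMN}. Let $f$ be an irreducible component of the root
system, $h_f \geq 2$ its Coxeter number, and $\omega_f$ the
conformal vector of its span. Put
$E_f = \sum_{\alpha \in f} e^{\sqrt2\,\alpha}$ and write
$u \cdot w = u_{(1)} w$. On the span of $f$ we have
$\sum_{\alpha \in f} (\alpha,x)^2 = 2h_f (x,x)$, and each root is an
ordered sum of two roots in $2h_f-4$ ways. So~(\ref{Eq:exp}) gives
$$
E_f \cdot E_f = 4h_f \, \omega_f + (2h_f-4) E_f,
$$
while $\omega_f \cdot \omega_f = 2\omega_f$ and
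$\omega_f \cdot E_f = E_f \cdot \omega_f = 2E_f$. Put
$$
s_f = \frac{2\omega_f + E_f}{h_f+2}, \qquad t_f = \omega_f - s_f.
$$
Each of the vectors $\omega_P$, $s_f$, $t_f$ satisfies
$u \cdot u = 2u$, and the product of two different ones is zero.
By~(\ref{Eq:B1}),
$$
B_1 = \omega_P + \sum_f \bigl( (h_f+1) s_f - t_f \bigr).
$$
Hence $(B_1)_{(1)}$ acts on $\omega_P$, $s_f$, $t_f$ with the
eigenvalues $2$, $2h_f+2$, $-2$. The component of $B_1$ with
eigenvalue $2$ is $\omega_P$. Multiplying each component by
$2/\lambda$, where $\lambda$ is its eigenvalue, and adding,
we obtain $\omega$. \qed

\paragraph{Proof of Theorem~\ref{Thm:W}.}
An isomorphism as in the theorem preserves correlators. By
Proposition~\ref{Prop:roots} it takes $\omega$ to $\omega'$, and
$\omega_{(3)} \omega = \frac{n}2 \vac$. So the ranks are equal and
$\Lambda \sim \Lambda'$.

Conversely, let $\Lambda \sim \Lambda'$. The invariant bilinear
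form on $V'$ (see~\cite{FHL}) pairs $e^p$ with $e^{-p}$ to $1$,
because $e^p$ has even weight, and makes $-h(-m)$ adjoint to $h(m)$.
It is therefore positive definite on the real vectors fixed by
the involution $h \mapsto -h$, $e^p \mapsto e^{-p}$. The $B'_a$
and their iterated products are such vectors, so the form is
nondegenerate on $W_{\Lambda'}$. The pairing of $u'$ with $w'$ is
computed from the two-point correlators of $w'$ with the vectors
$(\omega'_{(2)})^k u'$. If $u'$ lies in $W_{\Lambda'}$, so do these
vectors, since $\omega' \in W_{\Lambda'}$.

Now suppose that $0$ is matched with $w'$. All correlators of $w'$
with vectors of $W_{\Lambda'}$ then vanish, so $w' = 0$. By
symmetry, the matched pairs form the graph of an isomorphism. \qed

\section{Recovering the long part}
\label{Sec:long}

In Sections~\ref{Ssec:quadratic}--\ref{Ssec:parts} we assume,
unless stated otherwise, that $\Lambda \sim \Lambda'$.

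\subsection{Quadratic invariants}
\label{Ssec:quadratic}

Write $\omega_\perp$ for $\omega_{U^\perp}$.

\begin{proposition} \label{Prop:perp}
The vector $\omega_\perp$ is matched, and
$\dim U^\perp = \dim U'^\perp$.
\end{proposition}

\paragraph{Proof.}
Consider the vector $(B_2)_{(5)} B_2$ of weight $2$, and take its
component with eigenvalue $2$ for $(\omega_P)_{(1)}$. This component
is matched. Vectors of weight $2$ and nonzero momentum are
combinations of the $e^{\sqrt2\,\alpha}$ with $\alpha$ a root, and
have eigenvalue $0$. So only products of terms of~(\ref{Eq:B2})
with opposite momenta contribute. There are three kinds.

The product of the first term with itself is invariant under
$O(n)$. It equals $c_1 \omega$, where $c_1$ depends only on $n$.

The product of the terms indexed by the roots $\alpha$ and $-\alpha$
is invariant under the orthogonal group of $\alpha^\perp$. It equals
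$c_2 \omega$ plus a combination of $\alpha(-1)^2 \vac$ and
$\alpha(-2) \vac$, where $c_2$ depends only on $n$.

Finally, for $v$ of norm $4$, formula~(\ref{Eq:exp}) gives
$$
(e^{\sqrt2\,v})_{(5)} \, e^{-\sqrt2\,v}
= v(-1)^2 \vac + \frac1{\sqrt2} \, v(-2) \vac .
$$
The last term cancels between $v$ and $-v$.

Let $r$ be the number of roots, and $v_P$ the projection of $v$
to $P$. The component in question is
$$
(c_1 + r c_2) \, \omega_P + Q, \qquad
Q = \sum_{(v,v)=4} v_P(-1)^2 \, \vac.
$$
The numbers $n$ and $r$ are the same for both lattices, so $Q$
is matched.

Diagonalizing a positive semidefinite form on $P$, we can write
$Q = \sum_\lambda \lambda \, \omega_{P_\lambda}$, where
$P = \bigoplus P_\lambda$ is an orthogonal decomposition. The kernel
$P_0$ consists of the vectors of $P$ orthogonal to all vectors of
norm $4$, that is, $P_0 = U^\perp$. Since
$Q_{(1)} \omega_{P_\lambda} = 2\lambda \, \omega_{P_\lambda}$, the vector
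$\omega_\perp$ is the component of $\omega_P$ with eigenvalue $0$
for $Q_{(1)}$. Hence it is matched. Its two-point correlator
determines $\dim U^\perp$. \qed

\begin{notation}
From now on $\eta_\nu$ runs over an orthonormal basis of $U^\perp$
only. For $l,m \geq 1$ put
$$
S_{l,m} = \sum_\nu \eta_\nu(-l) \, \eta_\nu(-m) \, \vac .
$$
\end{notation}

These are the standard generators of the orthogonal invariants
of the Heisenberg algebra, studied in~\cite{Linshaw}. The point
of the next proposition is that $B_2$ supplies the generator of
weight $4$.

\begin{proposition} \label{Prop:S}
All the vectors $S_{l,m}$ are matched.
\end{proposition}

\paragraph{Proof.}
Every momentum in~(\ref{Eq:B2}) lies in $U$. Hence the component
of $B_2$ with eigenvalue $4$ for $(\omega_\perp)_{(1)}$ is
$$
H = \frac14 S_{2,2} + \frac18 A, \qquad \mbox{where} \quad
A = \Bigl( \sum_\nu \eta_\nu(-1)^2 \Bigr)^2 \vac .
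$$
We also have
$$
(\omega_\perp)_{(-1)} \omega_\perp = \frac14 A + S_{3,1}, \qquad
\partial^2 \omega_\perp = S_{2,2} + 2 S_{3,1}.
$$
Therefore the vector
\begin{equation} \label{Eq:S22}
S_{2,2} = 2H - (\omega_\perp)_{(-1)} \omega_\perp
+ \frac12 \, \partial^2 \omega_\perp
\end{equation}
is matched. On vectors of momentum $0$,
$$
(S_{2,2})_{(3)} = 2 \sum_\nu \sum_{m \geq 1} (1-m^2) \,
\eta_\nu(-m) \, \eta_\nu(m).
$$
So $S_{l,m}$ is an eigenvector of this operator, with eigenvalue
$2(l+m-l^3-m^3)$. For fixed $l+m$ the eigenvalue determines
the unordered pair $\{l,m\}$. It remains to apply the
interpolation rule to
$$
\partial^k \omega_\perp = \frac{k!}2 \sum_{l+m=k+2} S_{l,m}.
$$
\qed

\subsection{Measuring scalar products}

For $y \in K^*$, let $B_a^y$ be the coefficient of $q^a$ in
$\sum_{\pr(v) = y} b_v(q)$. Then $B_a = \sum_y B_a^y$ is a finite sum.

\begin{proposition} \label{Prop:Gram}
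Fix $a_0, \dots, a_g \geq 0$ and a symmetric matrix $T$ of size
$g+1$. The sum of the correlators
$$
\la B_{a_0}^{y_0}(z_0) \dots B_{a_g}^{y_g}(z_g) \ra
$$
over the tuples $(y_0, \dots, y_g)$ with Gram matrix $T$
is the same for $\Lambda$ and $\Lambda'$.
\end{proposition}

\paragraph{Proof.}
Let $J_\nu = \eta_\nu(-1) \vac$. For $d \geq 0$ consider the
rational function
\begin{equation} \label{Eq:G}
G_\Lambda = \Bigl\la \; \prod_{s=1}^d
\Bigl( \sum_\nu J_\nu(x_s) \, J_\nu(x'_s) \Bigr)
\prod_{j=0}^g B_{a_j}(z_j) \Bigr\ra .
\end{equation}
Its Laurent expansion in the variables $x_s - x'_s$ is given by
$$
\sum_\nu J_\nu(x) \, J_\nu(x') = \frac{\dim U^\perp}{(x-x')^2}
+ \sum_{l \geq 1} (x-x')^{l-1} \, S_{l,1}(x').
$$
By Propositions~\ref{Prop:perp} and~\ref{Prop:S}, the coefficients
agree for the two lattices. Hence $G_\Lambda = G_{\Lambda'}$ as
rational functions.

Now take residues at $x_s = z_j$ and $x'_s = z_k$, where $j$ and $k$
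depend on $s$ and may coincide. By~(\ref{Eq:res}), each residue
applies $\eta_\nu(0)$ to one of the vectors, and
$\eta_\nu(0) B_a^y = \sqrt2 \, (\eta_\nu, y) B_a^y$. After summation
over $\nu$, the pair of residues multiplies the term indexed by
$(y_0, \dots, y_g)$ by $2(y_j,y_k)$. Thus the sum
$$
\sum_{y_0, \dots, y_g} \Pi \bigl( ((y_j,y_k))_{j,k} \bigr) \,
\la B_{a_0}^{y_0}(z_0) \dots B_{a_g}^{y_g}(z_g) \ra
$$
is the same for both lattices, for every polynomial $\Pi$.
Only finitely many Gram matrices occur. Choose $\Pi$ equal to
$1$ at $T$ and to $0$ at the others. \qed

\subsection{Proof of Theorems~\ref{Thm:min6} and~\ref{Thm:parts}}
\label{Ssec:parts}

We need the independence of characters, which was applied to
stable forms in~\cite{Codogni}, in the following form.

\begin{proposition} \label{Prop:Dedekind}
Let $f_1, \dots, f_N$ be complex functions on a set. Suppose that
$\sum_i c_i \, f_i(X_1) \dots f_i(X_m) = 0$ for all $m \geq 0$ and
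all $X_1, \dots, X_m$. Then for every function $f$, the sum of
the $c_i$ with $f_i = f$ is zero.
\end{proposition}

\paragraph{Proof.}
For each $k$ with $f_k \neq f$, choose $X_k$ with
$f_k(X_k) \neq f(X_k)$. The hypothesis gives
$\sum_i c_i \prod_k \bigl( f_i(X_k) - f_k(X_k) \bigr) = 0$.
The product vanishes if $f_i \neq f$ and has a fixed nonzero
value if $f_i = f$. \qed

\paragraph{Proof of Theorem~\ref{Thm:parts}.}
The condition is sufficient, because
$$
\theta_\Lambda(\tau) = \sum_{y \in (K^*)^g}
e(y,\tau) \, \theta_{\Lambda,y}(\tau).
$$

Suppose that $\Lambda \sim \Lambda'$. A {\em probe} is a finite list
$X$ of triples $(y_j, a_j, z_j)$, where $y_j \in K^*$, $a_j \geq 0$,
and the $z_j \in \C$ are distinct. Let $I$ and $I'$ be the finite
sets of isometric embeddings of $K^*$ into $K^*$ and into $K'^*$.
For $\varphi \in I$ put
$$
f_\varphi(X) = \Bigl\la \prod_j B_{a_j}^{\varphi(y_j)}(z_j) \Bigr\ra .
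$$
For $\varphi \in I'$ use the same formula in $V'$.

If the $y_j$ generate $K^*$, then the tuples with the same Gram
matrix are exactly their images under isometric embeddings.
For such a probe, Proposition~\ref{Prop:Gram} reads
\begin{equation} \label{Eq:sums}
\sum_{\varphi \in I} f_\varphi(X) = \sum_{\varphi \in I'} f_\varphi(X).
\end{equation}

There is a generating probe $X_0$ with $f_{\rm id}(X_0) \neq 0$.
Indeed, let $y_1, \dots, y_g$ generate $K^*$, put
$y_0 = -\sum y_j$, and take real $z_j$. By
Proposition~\ref{Prop:sewing}, the generating series of the values
of $f_{\rm id}$ over all $a_0, \dots, a_g$ is
$D^n \sum_{\pr(v)=y} e(v,\tau)$. It is nonzero for small positive $q$,
so one of its coefficients is nonzero.

Join $X_0$ with translates of arbitrary probes $X_1, \dots, X_m$,
apply~(\ref{Eq:sums}), and send the translates to infinity one
after another. Proposition~\ref{Prop:cluster} gives
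$$
\sum_{\varphi \in I} f_\varphi(X_0) \prod_{s=1}^m f_\varphi(X_s)
= \sum_{\varphi \in I'} f_\varphi(X_0) \prod_{s=1}^m f_\varphi(X_s).
$$
Apply Proposition~\ref{Prop:Dedekind} with $f = f_{\rm id}$ and the
coefficients $\pm f_\varphi(X_0)$. The elements $\varphi \in I$
with $f_\varphi = f_{\rm id}$ contribute a positive integer multiple
of $f_{\rm id}(X_0)$, which is not zero. Hence
$f_\varphi = f_{\rm id}$ for some $\varphi \in I'$.

By symmetry, $K'^*$ also embeds isometrically into $K^*$. The two
lattices thus have equal rank and covolume, so $\varphi$ is
bijective and maps $K$ onto $K'$. By Proposition~\ref{Prop:sewing},
the equality $f_\varphi = f_{\rm id}$ gives
$\theta_{\Lambda,y}(\tau) = \theta_{\Lambda',\varphi(y)}(\tau)$
for the chosen period matrices of the curves $C(z,q)$.

To pass to all hyperelliptic period matrices, consider the Jacobi
theta function
$$
\theta_\Lambda(\tau,Z) = \sum_{y \in (K^*)^g} e(y,\tau) \,
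\theta_{\Lambda,y}(\tau) \, e^{2\pi i \sum (y_j,Z_j)},
\qquad Z \in (K \otimes \C)^g.
$$
Its transformation law under ${\rm Sp}(2g,\Z)$ depends only on $n$
and on the products $(Z_j,Z_k)$. So the condition
``$\theta_\Lambda(\tau,Z) = \theta_{\Lambda'}(\tau,\varphi Z)$ for
all $Z$'' defines a closed analytic subset of the hyperelliptic
moduli space. This subset contains an open set, so it is the whole
space. Taking Fourier coefficients in $Z$ completes the proof. \qed

\paragraph{Proof of Theorem~\ref{Thm:min6}.}
If $\Lambda$ has minimum at least $6$, then $K = \Lambda$. If
moreover $\Lambda \sim \Lambda'$, then by Theorem~\ref{Thm:parts}
the lattice $\Lambda'$ contains a copy of $\Lambda$. Both are
unimodular of the same rank, so they are isometric.

Now consider a linear relation as in the theorem. For a list $X$
of pairs $(a_j,z_j)$, put $f_\Lambda(X) = \la \prod B_{a_j}(z_j) \ra$.
By~(\ref{Eq:theta}) and Proposition~\ref{Prop:cluster}, the functions
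$f_\Lambda$ and the coefficients $c_\Lambda$ satisfy the hypothesis
of Proposition~\ref{Prop:Dedekind}. By Corollary~\ref{Cor:equiv},
the $c_\Lambda$ then sum to zero over each class of the relation
$\sim$. A lattice of minimum at least $6$ is alone in its class. \qed

\begin{remark} \label{Rem:mass}
Weight each lattice by the inverse order of its automorphism
group, and put $k = n/2$. By Siegel's formula
(see~\cite[Chapter~VII]{Serre}), the mean number of vectors of
norm $2$ or $4$ is
$$
\frac{(2\pi)^k \, (2 + 2^{k-1})}{(k-1)! \; \zeta(k)}
\; \leq \; \frac{(4\pi)^k}{(k-1)!} .
$$
This bounds the fraction of the mass carried by the lattices of
minimum less than $6$.
\end{remark}

\subsection{A bound on the genus}

\paragraph{Proof of Theorem~\ref{Thm:genus}.}
Suppose that $\sum c_\Lambda \theta_\Lambda$ vanishes on the
hyperelliptic locus of genus $g$, all the lattices having minimum
at least $6$. By~(\ref{Eq:theta}) and~(\ref{Eq:res}), the same
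combination of correlators vanishes for any expressions whose
monomials contain at most $g+1$ symbols $B_a$, $a \geq 1$, in total.

For all these lattices $U=0$, $\omega_\perp = B_1$ and $H = B_2$.
The proof of Proposition~\ref{Prop:S} therefore writes $S_{l,1}$
as an expression, common to all of them, with $O(l)$ symbols in
each monomial.

Fix one lattice $\Lambda_0$ of the sum. It has a basis of vectors
of norm at most $n^2$. Indeed, the projection of $\Lambda_0$
orthogonal to a proper primitive sublattice has covolume at most $1$.
By Minkowski's theorem it contains a primitive vector of norm at
most $n$. Choose such vectors successively, and lift them with
Gram--Schmidt coefficients at most $1/2$ in absolute value.

Let $T$ be the Gram matrix of the $2n$ vectors formed by this
basis and its negative, and put $a_j = T_{jj}/2$. The Gram matrices
that occur in $\la \prod B_{a_j}(z_j) \ra$ have integer entries of
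absolute value at most $n^2$. A polynomial of degree at most $8n^4$
therefore equals $1$ at $T$ and $0$ at all the others.

Consider the functions $G_\Lambda$ of~(\ref{Eq:G}) with these $2n$
insertions and with $d \leq 8n^4$. As a function of $x_s$, each
vanishes at infinity. It has poles of order at most $n^2+1$ at the
$z_j$, of order at most $2$ at the other variables, and no others.
After clearing these denominators we obtain a polynomial of degree
less than $N = 2n(n^2+1) + 4d$ in each $x_s$. Consequently
$\sum c_\Lambda G_\Lambda$ vanishes as soon as its Laurent
coefficients of order less than $N$ in each $x_s - x'_s$ do. These
coefficients involve $2n + O(dN) = O(n^8)$ symbols, so they vanish
if $g \geq Cn^8$.

Taking residues as in Proposition~\ref{Prop:Gram}, we obtain
$$
\sum_\Lambda c_\Lambda \, r_\Lambda(T) \,
\prod_{j<k} (z_j - z_k)^{2T_{jk}} = 0,
$$
where $r_\Lambda(T)$ is the number of tuples in $\Lambda$ with
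Gram matrix $T$. This number is nonzero exactly when
$\Lambda \cong \Lambda_0$. Hence $c_{\Lambda_0} = 0$. \qed

\section{Rank 32 versus rank 48}
\label{Sec:ranks}

\subsection{Minimum 4 is not enough}

The following statement is due to Codogni~\cite{Codogni}, and its
proof extends Poor's argument~\cite{Poor}. Since we contradict a
neighbouring statement of~\cite{Codogni}, we check this one.

\begin{proposition} \label{Prop:32}
Any two even unimodular lattices of rank $32$ without roots
are equivalent.
\end{proposition}

\paragraph{Proof.}
Let $F_g$ be the difference of their theta series in genus $g$.
We have $F_1 = 0$, since a form of weight $16$ in genus $1$ is
determined by its first two coefficients. Suppose that $F_{g-1}$
vanishes on the hyperelliptic locus, and expand $F_g$ on $C(z,q)$
in powers of $q_g$.

As there are no roots, the terms with $v_g \neq 0$ are $O(q_g^2)$.
The other terms add up to $F_{g-1}(\tau')$, where $\tau'$ is the
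upper left block of $\tau$. In the notation of
Proposition~\ref{Prop:sewing}, for $p_g = 0$ and $q_g=0$ we have
$\partial R/\partial q_g = \frac12 \rho(z_g)^2$. So the derivative
of $\tau'$ at $q_g = 0$ is proportional to the matrix
$\bigl( \rho_j(z_g) \rho_k(z_g) \bigr)$, where the $\rho_j \, dx$ are the
normalized differentials of the curve of genus $g-1$.

This matrix is tangent to the hyperelliptic locus. Indeed, by
Rauch's formula this holds when it is evaluated at any of the
$2g$ Weierstrass points. Up to a scalar factor it is a polynomial
of degree at most $2g-4$ in the hyperelliptic coordinate, so its
values at these points span all its values. Hence $F_g = O(q_g^2)$.

By Igusa~\cite{Igusa}, a modular form of weight $k$ restricts on
the hyperelliptic locus to an invariant of degree $kg/2$ of binary
forms of degree $2g+2$. The discriminant is irreducible of degree
$4g+2$, and $q_g$ is a local equation for it. Our invariant has
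degree $8g$ and is divisible by the square of the discriminant,
so it is zero. \qed

\bigskip

There are more than ten million such lattices~\cite{King}.
Thus the vectors of norm $4$ cannot be left out of the short part
in Theorem~\ref{Thm:parts}.

\subsection{The second order term}

There are non-isometric even unimodular lattices of rank $48$ and
minimum $6$, for example $P_{48p}$ and $P_{48q}$~\cite{CS}. By
Theorem~\ref{Thm:min6}, some hyperelliptic curve distinguishes
their theta series.

The argument of Proposition~\ref{Prop:32} would make them
equivalent if it gave $F_g = O(q_g^3)$. The terms with $v_g \neq 0$
are indeed of that order. But $\tau'$ is only known to stay on the
hyperelliptic locus to first order in $q_g$, so $F_{g-1}(\tau')$
can have a term in $q_g^2$.

Formula~(\ref{Eq:S22}) shows the same thing in the vertex algebra.
For minimum at least $6$, the first order coefficient of a neck is
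$B_1 = \omega$, and the second is
$$
B_2 = \frac12 \, \omega_{(-1)} \omega - \frac14 \, \partial^2 \omega
+ \frac12 \, S_{2,2}.
$$
The last term does not lie in the Virasoro subalgebra. Together
with $\omega$, it generates the invariants that recover the
lattice. For minimum $4$ it appears in $B_2$ only in the combination
$$
\frac12 \sum_{\nu=1}^n \eta_\nu(-2)^2 \, \vac
+ \sum_{(v,v)=4} e^{\sqrt2\,v},
$$
where $\eta_\nu$ again runs over a basis of the whole space. In
rank $32$ no expression common to two non-isometric lattices without
roots separates the two summands, by Proposition~\ref{Prop:32} and
the proof of Proposition~\ref{Prop:Gram}. It remains open for which
other short parts such a separation is impossible.

\end{document}
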